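# A short proof of the theorem on miniversal deformations of matrices under \*congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dmytryshyn, Futorny, and Sergeichuk [Linear Algebra Appl. 446 (2014) 388–420] found a normal form, with the fewest possible parameters, to which all matrices near a \*congruence canonical matrix $A$ are brought by a real analytic \*congruence transformation. We give a short self-contained proof of their theorem. We show that the parameters of the normal form occupy the positions of free unknowns of the homogeneous equation $A^*Y+AY^*=0$. The transforming matrix is obtained from one fixed point equation.

*Keywords:* Sesquilinear forms; \*Congruence; Miniversal deformations

*MSC:* 15A21, 15A24, 15A63

## 1. Introduction

An arbitrarily small perturbation can change the canonical form of a matrix, so canonical forms are poorly suited to families of matrices. Arnold [1] overcame this for similarity by means of miniversal deformations: he added to a Jordan matrix just enough parameters to represent all nearby matrices after a smooth change of basis. Such deformations are now known in many settings (see the survey [4]), in particular

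- for matrix pencils, by Edelman, Elmroth, and Kågström [7] and by García-Planas and Sergeichuk [9];
- for matrices under congruence and under \*congruence, by Dmytryshyn, Futorny, and Sergeichuk [5, 6].

We give a new proof of the main theorem of [6]. The original proof builds the transforming matrix as an infinite product. It then reduces an arbitrary matrix to the normal form modulo the tangent space of the \*congruence class, with a separate elimination for each of nine kinds of blocks.

We solve the homogeneous equation of the normal space instead. This simplifies the proof in three ways:

- no matrix has to be reduced, and existence and uniqueness of the linearized normal form are obtained together;
- the diagonal blocks for nonsingular summands follow in a few lines from the off-diagonal ones;
- all blocks for singular summands, diagonal or not, are covered by one parity check.

The passage to the normal space is Arnold's idea [1]. It was applied to pencils in [7] and stated for quiver representations in [9, Remark 2.1]. Our equation is a case of $AX+BX^*=0$, which De Terán [2] solved in terms of the Kronecker form of $A+\lambda B$ and the matrices that produce this form. De Terán and Dopico [3] found the codimensions of \*congruence classes from the related equation $XA+AX^*=0$. Two of our steps have counterparts for the tangent space in [6]: the elimination of one block from an off-diagonal pair, and the grouping of entries into chains, which is done in [6, Section 5.1.3] for a single singular block. We use no result of these papers.

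The theorem is stated in Section 2 and restated in the language of deformations in Section 3. Section 4 contains the analytic part of the proof, and Section 5 the algebraic part.

## 2. The theorem in terms of analytic functions

All matrices are complex. Let $J_n(\lambda)$ be the upper triangular $n\times n$ Jordan block with eigenvalue $\lambda$, and write $J_n:=J_n(0)$. Let $Z_n$ be obtained from $I_n$ by reversing the order of the rows. Then $Z_nJ_n=J_n^TZ_n$, and so the matrix

$$\Delta_n:=Z_n(I+iJ_n)=(I+iJ_n^T)Z_n$$

is symmetric. The following theorem of Horn and Sergeichuk only serves to explain which matrices we deform.

**Theorem 2.1** (see [10, Theorem 4.5.21]). *Every square matrix is \*congruent to a direct sum of matrices of the forms*

$$H_{2m}(\lambda):=\begin{bmatrix}0&I_m\\ J_m(\lambda)&0\end{bmatrix}\ \ (|\lambda|>1),\qquad \mu\Delta_n\ \ (|\mu|=1),\qquad J_k .$$

*The summands are unique up to their order.*

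A *pattern* is a matrix $\mathcal D$ with entries $0,*,\circ,\bullet$. Substituting complex numbers for the stars, real numbers for the circles, and pure imaginary numbers for the bullets, we get a real vector space $\mathcal D(\mathbb C)$. We need the following $a\times b$ patterns, whose unmentioned entries are $0$.

- In $0^{\nwarrow}$, $0^{\swarrow}$, and $0^{\nearrow}$, stars fill the shorter of the two sides that meet at the indicated corner (either side if $a=b$).
- In $0^{\updownarrow}$, stars fill either the first row or the last row.
- In $0^{\vdash}$, the stars are either at all positions $(a,l)$ or at all positions $(a+1-l,1)$, where $l$ runs over the odd numbers with $1\le l\le\min(a,b)$.
- In $\mathcal P_{ab}$, the stars are at the positions $(a,l)$ with $a+2\le l\le b$.
- In $0^{\circ}$ and $0^{\bullet}$, which are square, the first $\lfloor a/2\rfloor$ diagonal entries are stars. If $a$ is odd, the next diagonal entry is $\circ$ or $\bullet$, respectively.

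Every choice offered here or below may be made independently in each block.

**Definition 2.1** ([6]). Let $A_{\rm can}=A_1\oplus\dots\oplus A_t$ be a direct sum as in Theorem 2.1. The summands $H_{2m}(\lambda)$ come first, then the $\mu\Delta_n$, and then the $J_k$ in order of nonincreasing size. The pattern $\mathcal D\langle A_{\rm can}\rangle=[\mathcal D_{pq}]$ has the same block partition. Write $\mathcal D\langle A_p\rangle:=\mathcal D_{pp}$, and $\mathcal D\langle A_p,A_q\rangle:=(\mathcal D_{qp},\mathcal D_{pq})$ for $p<q$. The blocks are as follows.

(i) On the diagonal,

$$\mathcal D\langle H_{2m}(\lambda)\rangle=\begin{bmatrix}0&0\\0^{\swarrow}&0\end{bmatrix},\qquad
\mathcal D\langle\mu\Delta_n\rangle=\begin{cases}0^{\circ}&\text{if }\mu\notin\mathbb R,\\ 0^{\bullet}&\text{if }\mu\notin i\mathbb R,\end{cases}\qquad
\mathcal D\langle J_n\rangle=0^{\vdash}.$$

If both conditions on $\mu$ hold, either pattern may be taken.

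(ii) For two summands of the same type,

$$\mathcal D\langle H_{2m}(\lambda),H_{2n}(\lambda')\rangle=\begin{cases}\left(\begin{bmatrix}0&0^{\nearrow}\\0^{\swarrow}&0\end{bmatrix},\,0\right)&\text{if }\lambda=\lambda',\\ (0,0)&\text{otherwise},\end{cases}$$

$$\mathcal D\langle\mu\Delta_m,\mu'\Delta_n\rangle=\begin{cases}(0^{\nwarrow},0)&\text{if }\mu=\pm\mu',\\ (0,0)&\text{otherwise},\end{cases}$$

$$\mathcal D\langle J_m,J_n\rangle=\begin{cases}(0^{\vdash},0^{\vdash})&\text{if $n$ is even},\\ (0^{\vdash}+\mathcal P_{nm},\,0^{\vdash})&\text{if $n$ is odd}.\end{cases}$$

(iii) For two summands of different types, $\mathcal D\langle H_{2m}(\lambda),\mu\Delta_n\rangle=(0,0)$ and

$$\mathcal D\langle H_{2m}(\lambda),J_n\rangle=\mathcal D\langle\mu\Delta_m,J_n\rangle=\begin{cases}(0,0)&\text{if $n$ is even},\\ (0^{\updownarrow},0)&\text{if $n$ is odd}.\end{cases}$$

The \*congruence class of $A\in\mathbb C^{n\times n}$ has at $A$ the real tangent space

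$$T(A):=\{C^*A+AC\mid C\in\mathbb C^{n\times n}\},$$

and its *codimension* is $2n^2-\dim_{\mathbb R}T(A)$. We call a function of $X$ *analytic* if it is locally a convergent power series in the entries of $X$ and $\bar X$, or equivalently in the entries of $\operatorname{Re}X$ and $\operatorname{Im}X$.

**Theorem 2.2** ([6, Theorem 2.2]). *Let $A=A_{\rm can}$ be $n\times n$, and let $\mathcal D=\mathcal D\langle A_{\rm can}\rangle$. On some neighborhood $U$ of $0$ in $\mathbb C^{n\times n}$ there is a transformation*

$$A+X\mapsto \mathcal S(X)^*(A+X)\mathcal S(X),\qquad \mathcal S\text{ analytic and nonsingular on }U,\quad \mathcal S(0)=I, \tag{1}$$

*whose values lie in $A+\mathcal D(\mathbb C)$ and depend analytically on $X$. No transformation (1) achieves fewer real parameters than $\dim_{\mathbb R}\mathcal D(\mathbb C)$, and this number is the codimension of the \*congruence class of $A$.*

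In Section 4 we reduce Theorem 2.2 to the equality

$$\mathbb C^{n\times n}=T(A)\oplus_{\mathbb R}\mathcal D(\mathbb C), \tag{2}$$

which we prove in Section 5.

## 3. The theorem in terms of deformations

This section is not needed for the proof of Theorem 2.2.

An *$\mathbb R$-deformation* of $A$ is a germ of a real analytic map $\mathcal A:(\mathbb R^r,0)\to(\mathbb C^{n\times n},A)$. It is *versal* if every $\mathbb R$-deformation $\mathcal B(y)$ of $A$ satisfies

$$\mathcal R(y)^*\mathcal B(y)\mathcal R(y)=\mathcal A(\varphi(y))$$

for some analytic germs $\mathcal R$ and $\varphi$ with $\mathcal R(0)=I$ and $\varphi(0)=0$. A versal deformation with the least $r$ is *miniversal*.

**Theorem 3.1** ([6, Theorem 3.1]). *In the notation of Theorem 2.2, the $\mathbb R$-deformation $D\mapsto A+D$ with parameter space $\mathcal D(\mathbb C)$ is miniversal.*

*Proof.* Substituting $X=\mathcal B(y)-A$ in (1) gives versality. Now take any versal deformation and apply the definition to $\mathcal B(X)=A+X$. This yields a transformation (1), so by Theorem 4.1(b) below and (2) the deformation has at least $\dim_{\mathbb R}\mathcal D(\mathbb C)$ parameters. ∎

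## 4. The transforming matrix

The next theorem is Arnold's transversality principle [1] for \*congruence. We use the real analytic implicit function theorem [11, Chapter 2]: if $F(x,c)$ is real analytic, $F(x_0,c_0)=0$, and $\partial F/\partial c$ is invertible at $(x_0,c_0)$, then near this point the zeros of $F$ form the graph of a real analytic function $c(x)$.

**Theorem 4.1.** *Let $A\in\mathbb C^{n\times n}$.*

*(a) If $V$ is a real subspace with $T(A)+V=\mathbb C^{n\times n}$, then some transformation (1) has all its values in $A+V$.*

*(b) If the values of a transformation (1) have the form $\mathcal A(\varphi(X))$, where $\varphi:U\to\mathbb R^r$ and $\mathcal A$ are differentiable, then $r\ge 2n^2-\dim_{\mathbb R}T(A)$.*

*Proof.* (a) There is an $\mathbb R$-linear map $L:\mathbb C^{n\times n}\to\mathbb C^{n\times n}$ such that

$$M+L(M)^*A+AL(M)\in V\qquad\text{for all }M,$$

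since it suffices to choose $L$ on a real basis. Put $G(X,C):=(I+C)^*X(I+C)+C^*AC$. Then

$$(I+C)^*(A+X)(I+C)=A+G(X,C)+C^*A+AC,$$

and this matrix lies in $A+V$ whenever

$$C=L(G(X,C)). \tag{3}$$

The real polynomial map $C-L(G(X,C))$ vanishes at $(0,0)$, and its derivative in $C$ at that point is the identity. Hence (3) has an analytic solution $C(X)$ with $C(0)=0$. Take $\mathcal S(X):=I+C(X)$, which is nonsingular for small $X$.

(b) Let $\mathcal S'$ be the derivative of $\mathcal S$ at $0$. Differentiating (1) at $0$ shows that, for every $X$, the matrix $X+\mathcal S'(X)^*A+A\mathcal S'(X)$ lies in the image of the derivative of $\mathcal A$ at $\varphi(0)$. Thus this image, which has dimension at most $r$, spans $\mathbb C^{n\times n}$ together with $T(A)$. ∎

Given (2), part (a) with $V=\mathcal D(\mathbb C)$ provides the transformation in Theorem 2.2, and its values are analytic because $\mathcal S$ is. Equality (2) also says that $\dim_{\mathbb R}\mathcal D(\mathbb C)$ is the codimension, and part (b) shows that this number is minimal.

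**Remark 4.1.** Like the infinite product in [6], equation (3) gives a construction of $\mathcal S$ on an explicit neighborhood. Using the Frobenius norm, let $\alpha:=\|A\|$, choose $\beta>0$ with $\|L(M)\|\le\beta\|M\|$ for all $M$, and put

$$\varepsilon:=\frac1{4(1+\alpha\beta)},\qquad U:=\Bigl\{X\Bigm|\|X\|<\frac{\varepsilon}{3\beta}\Bigr\}.$$

For $X\in U$ and $\|C\|\le\varepsilon$, the right side of (3) has norm at most $\varepsilon(1+\varepsilon)^2/3+\alpha\beta\varepsilon^2<\varepsilon$. Its derivative in $C$ has norm at most $2\varepsilon(1+\varepsilon)/3+2\alpha\beta\varepsilon\le 1/2$. So the iterates $C_0:=0$, $C_{k+1}:=L(G(X,C_k))$ converge to the only solution $C(X)$ of (3) in this ball, with error at most $2^{-k}\varepsilon$. By uniqueness and the implicit function theorem, $C(X)$ is analytic on all of $U$. The matrix $I+C(X)$ is nonsingular since $\varepsilon<1$.

## 5. Proof of Theorem 2.2

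It remains to prove (2). We give $\mathbb C^{n\times n}$ the real inner product $\langle X,Y\rangle:=\operatorname{Re}\operatorname{tr}(X^*Y)$.

We say that a pattern *parametrizes* a real space of matrices if the following data can be prescribed arbitrarily and determine a unique matrix of the space: the entries at the stars, the real parts of the entries at the circles, and the imaginary parts of the entries at the bullets.

**Lemma 5.1.** *Equality (2) holds if $\mathcal D$ parametrizes the solutions of*

$$A^*Y+AY^*=0. \tag{4}$$

*Proof.* Since $\langle AC+C^*A,\,Y\rangle=\langle C,\,A^*Y+AY^*\rangle$, the solutions of (4) form $T(A)^\perp$. The hypothesis says that the orthogonal projection onto $\mathcal D(\mathbb C)$ maps $T(A)^\perp$ bijectively onto $\mathcal D(\mathbb C)$. Thus $\mathbb C^{n\times n}=T(A)^\perp\oplus\mathcal D(\mathbb C)^\perp$. Taking orthogonal complements gives (2). ∎

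The next lemma is classical; see [8, Chapter VIII].

**Lemma 5.2.** *(a) If $P$ and $Q$ have no common eigenvalue and $PW=WQ$, then $W=0$.*

*(b) The solutions of $J_nW=WJ_m^T$ are the $n\times m$ Hankel matrices $[w_{k+l-1}]$ with $w_s=0$ for $s>\min(m,n)$.*

*(c) The patterns $0^{\nwarrow}$, $0^{\swarrow}$, $0^{\nearrow}$ parametrize, respectively, the solutions of*

$$J_nW=WJ_m^T,\qquad J_n^TW=WJ_m^T,\qquad J_nW=WJ_m .$$

*Proof.* (a) If $\chi$ is the characteristic polynomial of $Q$, then $\chi(P)$ is nonsingular and $\chi(P)W=W\chi(Q)=0$.

(b) The equation says that $W(k+1,l)=W(k,l+1)$ for $1\le k\le n$ and $1\le l\le m$, where entries outside $W$ are zero.

(c) The first case follows from (b). The maps $W\mapsto Z_nW$ and $W\mapsto WZ_m$ carry it to the other two. ∎

Now let $A=A_{\rm can}$, and partition $Y=[Y_{pq}]$ in the same way as $A$. Then (4) reads

$$A_p^*Y_{pq}+A_p(Y_{qp})^*=0,\qquad p,q=1,\dots,t. \tag{5}$$

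These equations link $Y_{pq}$ only to $Y_{qp}$. So each diagonal block and each pair of off-diagonal blocks can be examined separately.

Suppose that $p\le q$ and that $M:=A_p$ is nonsingular. Write $N:=A_q$ and $W:=Y_{qp}$. Equation (5) for $(p,q)$ says that $(Y_{pq})^*=-WM^*M^{-1}$. Equation (5) for $(q,p)$ then becomes

$$N^*W=NW\,M^*M^{-1}. \tag{6}$$

We treat $p<q$ in Section 5.1 and $p=q$ in Section 5.2. If $p\le q$ and $A_p$ is singular, then so is $A_q$. This last case is treated in Section 5.3.

### 5.1. Off-diagonal blocks that involve a nonsingular summand

Here $\mathcal D_{pq}=0$ and $Y_{pq}$ is determined by $W$. So we must show that $\mathcal D_{qp}$ parametrizes the solutions of (6).

#### 5.1.1. Both summands are nonsingular

Equation (6) is $(N^{-1}N^*)W=W(M^*M^{-1})$. Its coefficients are given in the following table. The second line follows from $\Delta_n^*=2Z_n-\Delta_n$.

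| $B$ | $B^{-1}B^*$ | $B^*B^{-1}$ | eigenvalues |
|---|---|---|---|
| $H_{2n}(\lambda)$ | $J_n(\lambda)^{-1}\oplus J_n(\lambda)^*$ | $J_n(\lambda)^*\oplus J_n(\lambda)^{-1}$ | $\lambda^{-1},\ \bar\lambda$ |
| $\mu\Delta_n$ | $\bar\mu^2\bigl(2(I+iJ_n)^{-1}-I\bigr)$ | $\bar\mu^2\bigl(2(I+iJ_n^T)^{-1}-I\bigr)$ | $\bar\mu^2$ |

The numbers $\lambda^{-1}$, $\bar\mu^2$, $\bar\lambda$ lie inside, on, and outside the unit circle, respectively. By Lemma 5.2(a), $W=0$ except in the following two cases.

- Let $M=H_{2m}(\lambda)$ and $N=H_{2n}(\lambda)$. Split $W$ into four $n\times m$ blocks. The two diagonal blocks vanish by Lemma 5.2(a). After clearing inverses and cancelling scalar terms, (6) becomes
$$W=\begin{bmatrix}0&W_1\\W_2&0\end{bmatrix},\qquad J_nW_1=W_1J_m,\qquad J_n^TW_2=W_2J_m^T. \tag{7}$$

- Let $M=\mu\Delta_m$ and $N=\pm\mu\Delta_n$. Then (6) becomes $(I+iJ_n)^{-1}W=W(I+iJ_m^T)^{-1}$, that is,
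$$J_nW=WJ_m^T. \tag{8}$$

In both cases Lemma 5.2(c) gives the pattern of Definition 2.1(ii).

#### 5.1.2. The second summand is $J_n$

Let $w_1,\dots,w_n$ be the rows of $W$. Then (6) reads

$$w_{k-1}=w_{k+1}M^*M^{-1}\quad(k=1,\dots,n),\qquad w_0=w_{n+1}=0.$$

Since $M^*M^{-1}$ is nonsingular, any one term of either sequence $w_0,w_2,\dots$ or $w_1,w_3,\dots$ determines the whole of that sequence.

If $n$ is even, each sequence contains one of $w_0,w_{n+1}$, so $W=0$. If $n$ is odd, the first sequence contains both and vanishes, while in the second we may choose $w_1$, or else $w_n$, freely. This is the pattern $0^{\updownarrow}$.

### 5.2. Diagonal blocks for nonsingular summands

Here the equation is $M^*W+MW^*=0$. It implies (6) with $N=M$, so $W$ has the form (7) or satisfies (8). We substitute these forms back into the equation.

#### 5.2.1. The summand $H_{2m}(\lambda)$

Put $K:=J_m(\lambda)$. For $W$ as in (7),

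$$M^*W+MW^*=(K^*W_2+W_1^*)\oplus(W_1+KW_2^*).$$

This vanishes if and only if $-W_1^*=K^*W_2=W_2K^*$. Thus $W_2$ is an arbitrary matrix commuting with $J_m^T$, and it determines $W_1$. By Lemma 5.2(c), these $W_2$ are parametrized by $0^{\swarrow}$, as required.

#### 5.2.2. The summand $\mu\Delta_n$

By (8) and Lemma 5.2(b), we can write $W=\mu[w_{k+l-1}]$ with $w_s=0$ for $s>n$. Both $M$ and $W$ are symmetric, so

$$M^*W+MW^*=2\operatorname{Re}(\bar MW)=2Z_n\operatorname{Re}\,[w_{k+l-1}-iw_{k+l}],$$

where real parts are taken entrywise. This vanishes if and only if $\operatorname{Re}w_s=-\operatorname{Im}w_{s+1}$ for all $s$. Hence the solutions are given by

$$w_s=ih_s-h_{s+1},\qquad h_1,\dots,h_n\in\mathbb R\text{ arbitrary},\qquad h_s=0\text{ for }s>n.$$

The diagonal of $W$ is $\mu(ih_1-h_2),\ \mu(ih_3-h_4),\ \dots$. Its first $\lfloor n/2\rfloor$ entries are therefore arbitrary, and they determine $h_1,\dots,h_{2\lfloor n/2\rfloor}$.

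If $n$ is odd, the next diagonal entry is $i\mu h_n$. Its real part is arbitrary and determines $h_n$ if $\mu\notin\mathbb R$. The same holds for its imaginary part if $\mu\notin i\mathbb R$. These are the patterns $0^{\circ}$ and $0^{\bullet}$.

### 5.3. Blocks for singular summands

We consider at once all blocks $Y_{pq}$ for which $A_p$ and $A_q$ are singular, including those with $p=q$. If $Y_{pq}$ is $a\times b$, then $A_p=J_a$ and (5) reads

$$Y_{pq}(k-1,l)+\overline{Y_{qp}(l,k+1)}=0\qquad(1\le k\le a,\ \ 1\le l\le b),$$

where entries outside a block are zero. Separate the equations with $k\in\{1,a\}$ from the others and rename the indices. The whole system then consists of two conditions:

(A) in every block, the second column and the next-to-last row are zero, if they exist;

(B) $Y_{pq}(k,l)=-\overline{Y_{qp}(l-2,k)}$ for every position $(k,l)$ with $l\ge3$ in every block $Y_{pq}$.

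For each equation in (B), draw an arrow from the position $(k,l)$ of $Y_{pq}$ to the position $(l-2,k)$ of $Y_{qp}$. One arrow leaves each position, except that none leaves the first two columns of a block. One arrow enters each position, except that none enters the last two rows of a block. There are no cycles, since an arrow decreases $k+l$. So the positions split into disjoint paths, possibly of length zero. Each path starts in one of the last two rows of a block and ends in one of the first two columns of a block.

By (B), any one entry on a path determines the others. Condition (A) concerns only the first and last positions of a path. Call a path *free* if it starts in a last row and ends in a first column. Then each free path carries one arbitrary complex number, and all other paths carry zeros. It remains to check that $\mathcal D$ has one star on each free path and no other stars in these blocks.

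The path that starts at the position $(a,l)$ in the last row of an $a\times b$ block is

$$(a,l)\to(l-2,a)\to(a-2,l-2)\to(l-4,a-2)\to\cdots.$$

Its column indices are $l,\ a,\ l-2,\ a-2,\dots$, and it ends at the first of them that equals $1$ or $2$.

- If $l\le a$, this index has the form $l-2s$. The path is free if and only if $l$ is odd, and it then ends at the position $(a+1-l,1)$ of the same block.
- If $l=a+1$, the indices decrease by $1$ at each step and stop at $2$. The path is not free.
- If $l\ge a+2$, this index has the form $a-2s$. The path is free if and only if $a$ is odd.

The two forms of $0^{\vdash}$ mark, respectively, the starts and the ends of the free paths with $l\le a$. For odd $a$, the pattern $\mathcal P_{ab}$ marks the starts of the free paths with $l\ge a+2$. The latter exist only if $b>a$, and so, by the ordering of the summands, they start only in blocks below the diagonal. These are exactly the stars prescribed by Definition 2.1.

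Thus $\mathcal D\langle A_{\rm can}\rangle$ parametrizes the solutions of (4). Lemma 5.1 gives (2), and Theorem 2.2 is proved. ∎

**Example 5.1.** For $A=J_3\oplus J_1$ there are six free paths. The general solution of (4) and one admissible pattern are

$$Y=\left[\begin{array}{ccc|c}y&0&-\bar y&-\bar v\\0&0&0&0\\x&0&y&z\\\hline u&0&v&w\end{array}\right],\qquad
\mathcal D=\left[\begin{array}{ccc|c}0&0&0&0\\0&0&0&0\\ {*}&0&{*}&{*}\\\hline {*}&0&{*}&{*}\end{array}\right].$$

The star at the position of $v$ comes from $\mathcal P_{13}$.
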